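\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of asymptotic stability for the 1D focusing cubic NLS]{A short proof of the asymptotic stability of solitary waves for the 1D focusing cubic Schr\"odinger equation under even perturbations}
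\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and L\"uhrmann proved that a small, even, localized perturbation of a solitary wave of the one-dimensional focusing cubic Schr\"odinger equation disperses at the linear rate and undergoes modified scattering. We give a short, self-contained proof of their theorem. The B\"acklund transformation expresses the solution in terms of a small solution and one damped Riccati equation on the half-line, and the asymptotics can be read off from this equation pointwise. Neither inverse scattering nor the spectral theory of the linearized operator is needed. The argument also gives a smaller remainder and the convergence of the phase shift, and it corrects a sign in the logarithmic phase.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The equation and its solitary waves}

This paper concerns the Cauchy problem
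\begin{equation}\label{eq:NLS}
 i\partial_t\psi+\partial_x^2\psi+|\psi|^2\psi=0,\qquad \psi(0)=\psi_0,\qquad (t,x)\in\R\times\R,
\end{equation}
near the even solitary waves
\begin{equation}\label{eq:solitons}
 e^{i(\omega t+\gamma)}\phi_\omega(x),\qquad \phi_\omega(x):=\sqrt{2\omega}\sech(\sqrt\omega x),\qquad \omega>0,\quad\gamma\in\R.
\end{equation}
These waves are orbitally stable in $H^1(\R)$, see \cite{CL,We}. To describe a perturbed wave for large times, one has to deal with two effects. Since Schr\"odinger waves on the line decay only like $t^{-1/2}$, the cubic term produces a logarithmic phase. Since the linearization around \eqref{eq:solitons} has threshold resonances, the radiation decays no faster near the solitary wave than away from it.

We measure perturbations in the space $\Sigma:=H^1(\R)\cap L^{2,1}(\R)$, with the norm
\[
 \|f\|_\Sigma:=\|f\|_{H^1}+\|\jx f\|_{L^2},\qquad \jx:=(1+x^2)^{\frac12}.
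\]

\subsection{Main result}

We prove the theorem of Li and L\"uhrmann \cite[Theorem 1.1]{LL} in the following sharpened form.

\begin{theorem}\label{thm:main}
Given $\omega_0>0$ and $0<\delta<\frac14$, one can find $\eps_0>0$ and $C_0\ge1$ for which the following holds. Suppose that $\gamma_0\in\R$, that $u_0\in\Sigma$ is even, and that $\eps:=\|u_0\|_\Sigma\le\eps_0$. Then the solution $\psi$ of \eqref{eq:NLS} with $\psi_0=e^{i\gamma_0}(\phi_{\omega_0}+u_0)$ is global, and it can be written as
\[
 \psi(t,x)=e^{i\gamma(t)}\bigl(\phi_{\omega_\infty}(x)+u(t,x)\bigr),\qquad t\ge0,
\]
where $\omega_\infty>0$, $\gamma\in C^1([0,\infty);\R)$, and $|\omega_\infty-\omega_0|+|\gamma(0)-\gamma_0|\le C_0\eps$. For $t\ge0$,
\begin{align}
 \|u(t)\|_{L^\infty}&\le C_0\eps\jt^{-\frac12},\label{eq:thm-decay}\\
 |\dot\gamma(t)-\omega_\infty|&\le C_0\eps^2\jt^{-\frac32+\delta}.\label{eq:thm-phase}
\end{align}
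Furthermore, there are $W_+,W_-\in L^\infty(\R)$ such that
\begin{equation}\label{eq:thm-asymp}
 |u(t,x)-u_\infty(t,x)|\le C_0\eps t^{-\frac34+\delta},\qquad t\ge1,\quad x\in\R.
\end{equation}
Here, with $\xi=\frac{x}{2t}$,
\begin{equation}\label{eq:uinfty}
\begin{aligned}
 u_\infty(t,x)&:=\frac{e^{i\Theta(t,x)}}{\sqrt{2t}}\,m_1(x,\xi)\,W_+(\xi)\,e^{\frac i2|W_+(\xi)|^2\log t}\\
 &\qquad-\frac{e^{-i\Theta(t,x)}}{\sqrt{2t}}\,m_2(x,-\xi)\,W_-(-\xi)\,e^{-\frac i2|W_-(-\xi)|^2\log t},
\end{aligned}
\end{equation}
and
\begin{gather*}
 \Theta(t,x):=\frac{x^2}{4t}-\frac\pi4-\omega_\infty t-\theta_\infty(t),\qquad
 \theta_\infty(t):=\int_0^t\bigl(\dot\gamma(s)-\omega_\infty\bigr)\,ds,\\
 m_1(x,\xi):=\frac{\bigl(\xi+i\sqrt{\omega_\infty}\tanh(\sqrt{\omega_\infty}x)\bigr)^2}{(|\xi|-i\sqrt{\omega_\infty})^2},\qquad
 m_2(x,\xi):=\frac{\omega_\infty\sech^2(\sqrt{\omega_\infty}x)}{(|\xi|-i\sqrt{\omega_\infty})^2}.
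\end{gather*}
The corresponding statements for $t\le0$ follow by applying the above to $\overline{\psi(-t,x)}$.
\end{theorem}

\begin{remark}
The statement in \cite{LL} allows a $C^1$ path $\omega(t)$ in the decomposition. It bounds $|\omega(t)-\omega_\infty|$ and $|\dot\gamma(t)-\omega_\infty|$ by $C_0\eps\jt^{-1+\delta}$, and it has $t^{-3/5+\delta}$ in \eqref{eq:thm-asymp}. These bounds follow from Theorem~\ref{thm:main} with $\omega(t)\equiv\omega_\infty$. Since the right-hand side of \eqref{eq:thm-phase} is integrable, we find in addition that $\gamma(t)-\omega_\infty t$ converges.
\end{remark}

\begin{remark}\label{rem:sign}
In \cite[Theorem 1.1]{LL}, the two logarithmic phases are printed with signs opposite to those in \eqref{eq:uinfty}. This is a slip. The effective equation $\partial_t\tilde f_+=\frac{i}{2t}|\tilde f_+|^2\tilde f_+$ derived in \cite[Section 10]{LL} integrates to the signs in \eqref{eq:uinfty}. We show in Remark~\ref{rem:sign-proof} that the opposite signs are possible only if $\psi$ is an exact solitary wave.
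\end{remark}

\subsection{References}

Asymptotic stability for \eqref{eq:NLS} has been proved in two ways. The first is based on the inverse scattering transform of Zakharov and Shabat \cite{ZS} and on the steepest descent analysis of Riemann--Hilbert problems. It was carried out by Cuccagna and Pelinovsky \cite{CP}, building on \cite{DP}, and for several solitons in \cite{Sa,BJM}. The results of \cite{CP,Sa,BJM} need no parity assumption and identify the final phase. The second is the perturbative method of \cite{LL}, which Li \cite{Li} extended to data without symmetry. It rests on modulation, the distorted Fourier transform of the linearized operator, two null structures, and normal forms. The survey \cite{Ge} describes the wider context.

For small solutions, we use the argument of Hayashi and Naumkin \cite{HN}, which is reproduced in Section~\ref{sec:small}. Other proofs can be found in \cite{LS,KP,IT}.

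\smallskip
\noindent{\it Closely related articles.}
The Riccati form of the B\"acklund transformation is classical \cite{Ch,KW}. Mizumachi and Pelinovsky \cite{MP} used the transformation to prove orbital stability in $L^2$, by removing the soliton at time zero, evolving the resulting small solution, and adding the soliton back. Koch and Tataru \cite{KT} developed this scheme for multisolitons. The idea of combining it with \cite{HN} is also due to \cite{MP}. It is discussed in the introduction of \cite{CP}, which names the mapping properties of the transformation in $\Sigma$ as an open question and turns to Riemann--Hilbert problems instead. We carry out that idea for even solutions. A weighted estimate turns out to be needed only in one direction and only at time zero.

For the sine-Gordon kink, B\"acklund reductions to small solutions were used in \cite{AMP} and by Koch and Yu \cite{KY}. The latter work includes asymptotics for the radiation and is the closest to ours in method. Holmer and Zhang \cite{HZ} remove a dark soliton of the Gross--Pitaevskii equation by a Miura-type map. They locate its center with a fractional linear function of a Riccati solution, a device related to our definition \eqref{eq:gamma} of the phase.

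\subsection{Overview of the proof}

We work with $Q=\psi/\sqrt2$ and write $k=\sqrt{\omega_\infty}$.

\medskip
\noindent{\it Reduction to the Half-Line.}
In Section~\ref{sec:setup} we find a small even solution $q$ of the equation for $Q$ such that, for $x\ge0$,
\[
 Q=-q+\frac{2kg}{1+|g|^2},\qquad \partial_xg=-kg+q+\bar qg^2,\qquad g(t,0)=e^{i\beta(t)}.
\]
Because $q$ is even, $g(t,0)$ stays on the unit circle, and its angle $\beta$ solves a scalar ODE driven by $q(t,0)$. The solution $q$ does not depend on $\beta$ or $g$. Hence the only bootstrap argument in the paper is the classical one for small data.

\medskip
\noindent{\it The Phase.}
The angle $\beta$ contains an oscillation of size $t^{-1/2}$. We remove it by applying to $e^{i\beta}$ the automorphism of the unit disk that sends $\int_0^\infty e^{-kx}q\,dx$ to the origin. This defines $e^{i\gamma}$, and one differentiation gives \eqref{eq:thm-phase}.

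\medskip
\noindent{\it The Radiation.}
The equation for $g$ is damped, so $g=e^{i\gamma}e^{-kx}+O(\|q(t)\|_{L^\infty})$. This proves \eqref{eq:thm-decay}. Up to a faster decaying error, $\partial_x$ acts on $q$ as multiplication by $\frac{ix}{2t}$. The next term of $g$ is therefore obtained by dividing by $k+\frac{ix}{2t}$. Inserting it into the formula for $Q$ produces the coefficients $m_1$ and $m_2$.

\medskip
\noindent{\it Further Comments.}
The only results that we quote are the standard well-posedness facts in Section~\ref{sec:prelim}. Integrability enters through the identities of Lemma~\ref{lem:algebra}, which we check by hand. For this reason our proof is specific to the cubic equation, whereas the method of \cite{LL} was designed with non-integrable models in mind.

\section{Preliminaries}\label{sec:prelim}

\noindent{\it Notation and conventions.}
Constants in $\lesssim$ and $O(\cdot)$ may depend on $\omega_0$ and $\delta$. We put $k_0:=\sqrt{\omega_0}$ and $\R_+:=(0,\infty)$, and we use the unitary Fourier transform $\cF f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$. A function $\sqrt2q$ solves the equation in \eqref{eq:NLS} if and only if
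\begin{equation}\label{eq:NLS2}
 \cN(q):=iq_t+q_{xx}+2|q|^2q=0.
\end{equation}

\medskip
\noindent{\it The Cauchy problem.}
The following facts are standard, see \cite{Ca}. For data in $H^1$, equation \eqref{eq:NLS2} has a unique solution in $C(\R;H^1)$. It has constant $L^2$ norm, is bounded in $H^1$, and depends continuously on the data in $C([-T,T];H^1)$ for each $T$. It is even if the data are even. It is continuous with values in $\Sigma$, or in $H^m$ for an integer $m\ge1$, if the data lie in that space. If $\|q(0)\|_\Sigma$ is small, then
\begin{equation}\label{eq:local}
 \sup_{0\le t\le1}\|q(t)\|_\Sigma\lesssim\|q(0)\|_\Sigma.
\end{equation}

Uniqueness also holds among continuous distributional solutions in $L^\infty([0,T];L^2\cap L^\infty)$. Indeed, the difference $d$ of two such solutions satisfies $|id_t+d_{xx}|\le C|d|$, so Duhamel's formula and Gronwall's inequality apply in $L^2$.

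\medskip
\noindent{\it A damped equation.}
Let $k\ge k_0/2$. If $r'+kr=f_1+f_2$ on $\R_+$, then
\[
 r(x)=e^{-kx}r(0)+\int_0^xe^{-k(x-y)}(f_1+f_2)(y)\,dy,
\]
and consequently
\begin{equation}\label{eq:damped}
 \|r\|_{L^\infty(\R_+)}\lesssim|r(0)|+\|f_1\|_{L^\infty(\R_+)}+\|f_2\|_{L^2(\R_+)}.
\end{equation}

\section{Decay Estimates for Small Solutions}\label{sec:small}

In this section we prove the version of the theorem of Hayashi and Naumkin \cite{HN} that we need.

\begin{proposition}\label{prop:small}
Let $q$ solve \eqref{eq:NLS2} with $\|q(0)\|_\Sigma\lesssim\eps$, where $\eps$ is sufficiently small. Then
\begin{align}
 \|q(t)\|_{L^\infty}&\lesssim\eps\jt^{-\frac12},&&t\ge0,\label{eq:q-decay}\\
 \bigl\|q_x(t)-\tfrac{ix}{2t}q(t)\bigr\|_{L^2}&\lesssim\eps t^{-1+\delta},&&t\ge1.\label{eq:q-J}
\end{align}
Moreover, there is $W\in L^\infty(\R)$ with $\|W\|_{L^2}=\|q(0)\|_{L^2}$ such that, for $t\ge1$, $x\in\R$, and $\xi=\frac{x}{2t}$,
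\begin{equation}\label{eq:q-asymp}
 q(t,x)=\frac{1}{\sqrt{2t}}\,e^{i\frac{x^2}{4t}-i\frac\pi4}\,W(\xi)\,e^{i|W(\xi)|^2\log t}+O\bigl(\eps t^{-\frac34+\delta}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For $t\le1$, the bound \eqref{eq:q-decay} follows from \eqref{eq:local}. For $t\ge1$, define
\[
 M(t):=\cF e^{i\frac{x^2}{4t}}\cF^{-1},\qquad a(t):=\cF e^{-it\partial_x^2}q(t),\qquad w(t):=M(t)a(t).
\]
The explicit kernel of $e^{it\partial_x^2}$ gives
\begin{equation}\label{eq:factor}
 q(t,x)=\frac{1}{\sqrt{2t}}\,e^{i\frac{x^2}{4t}-i\frac\pi4}\,w\Bigl(t,\frac{x}{2t}\Bigr).
\end{equation}
The function $2|q|^2q$ has the same form, with $t^{-1}|w|^2w$ in place of $w$. Thus $a\in C^1([1,\infty);H^1)$ satisfies
\begin{equation}\label{eq:a}
 \partial_ta=\frac it\,M^{-1}\bigl(|w|^2w\bigr),\qquad \|a(1)\|_{H^1}\lesssim\eps.
\end{equation}
The operator $M$ is unitary on $L^2$ and commutes with $\partial_\xi$. By the Cauchy--Schwarz inequality,
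\begin{equation}\label{eq:M}
 \|(M^{\pm1}-1)f\|_{L^\infty}\lesssim\bigl\|x^{-1}\bigl(e^{\pm i\frac{x^2}{4t}}-1\bigr)\bigr\|_{L^2}\|x\cF^{-1}f\|_{L^2}\lesssim t^{-\frac14}\|\partial_\xi f\|_{L^2}.
\end{equation}

Suppose that $\|a\|_{L^\infty}+\|w\|_{L^\infty}\le(\delta/3)^{1/2}$ on an interval $[1,T]$. On this interval, \eqref{eq:a} gives
\[
 \|\partial_t\partial_\xi a\|_{L^2}\le3t^{-1}\|w\|_{L^\infty}^2\|\partial_\xi w\|_{L^2}\le\delta t^{-1}\|\partial_\xi a\|_{L^2}.
\]
By Gronwall's inequality and \eqref{eq:M},
\begin{equation}\label{eq:w}
 \|\partial_\xi w\|_{L^2}=\|\partial_\xi a\|_{L^2}\lesssim\eps t^\delta,\qquad \|w-a\|_{L^\infty}\lesssim\eps t^{-\frac14+\delta}.
\end{equation}
Using \eqref{eq:M} and \eqref{eq:w}, we replace $M^{-1}$ by $1$ and $w$ by $a$ in \eqref{eq:a}. Uniformly in $\xi$, this yields
\begin{equation}\label{eq:ODE}
 \partial_ta=\frac it|a|^2a+O\bigl(\eps t^{-\frac54+\delta}\bigr).
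\end{equation}
The first term on the right does not change $|a|$, and the second is integrable. Hence $\|a\|_{L^\infty}+\|w\|_{L^\infty}\lesssim\eps$ on $[1,T]$. For small $\eps$ this improves our assumption, so by continuity all these bounds hold for every $t\ge1$. Now \eqref{eq:q-decay} and \eqref{eq:q-J} follow from \eqref{eq:factor} and \eqref{eq:w}.

By \eqref{eq:ODE}, there is a bounded function $\alpha(\xi)\ge0$ with $|a|=\alpha+O(\eps t^{-1/4+\delta})$. Inserting this into \eqref{eq:ODE}, we get $\partial_t(ae^{-i\alpha^2\log t})=O(\eps t^{-5/4+\delta})$. Therefore
\[
 a=We^{i\alpha^2\log t}+O\bigl(\eps t^{-\frac14+\delta}\bigr)
\]
for some $W$ with $|W|=\alpha$. Together with \eqref{eq:factor} and \eqref{eq:w}, this proves \eqref{eq:q-asymp}. Finally, $|a(t)|\to|W|$ uniformly, and $\|\xi a(t)\|_{L^2}=\|q_x(t)\|_{L^2}$ is bounded. Hence $\|W\|_{L^2}=\lim_{t\to\infty}\|a(t)\|_{L^2}=\|q(0)\|_{L^2}$.
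\end{proof}

\section{Setting up the Analysis}\label{sec:setup}

In this section we construct the B\"acklund transformation for even solutions.

\subsection{The Riccati equations}

Fix a function $g$. For $\lambda\in\R$ and a function $p$, let
\begin{align*}
 \cX_{\lambda,p}&:=g_x+\lambda g-p-\bar pg^2,\\
 \cT_{\lambda,p}&:=g_t-i\bigl[(\lambda^2+2|p|^2)g+(p_x-\lambda p)-(\bar p_x+\lambda\bar p)g^2\bigr].
\end{align*}
The system $\cX_{\lambda,p}=\cT_{\lambda,p}=0$ is the Lax pair of \eqref{eq:NLS2} in Riccati form. The following identities are classical, compare \cite[Section 2]{MP}.

\begin{lemma}\label{lem:algebra}
\begin{itemize}
\item[(a)] If $g$ and $p$ are smooth and $\cX_{\lambda,p}=0$, then
\[
 (\partial_x+\lambda-2\bar pg)\,\cT_{\lambda,p}=-i\cN(p)+ig^2\,\overline{\cN(p)}.
\]
\item[(b)] If $k\in\R$ and $q+Q=2kg/(1+|g|^2)$, then $\cX_{k,q}=\cX_{-k,-Q}$. If in addition $g$ and $q$ are smooth and $\cX_{k,q}=0$, then
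\begin{equation}\label{eq:Sx}
 (q+Q)_x=k\,\frac{1-|g|^2}{1+|g|^2}\,(q-Q)\qquad\text{and}\qquad\cT_{k,q}=\cT_{-k,-Q}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $L:=\partial_x+\lambda-2\bar pg$. Differentiating $\cX_{\lambda,p}=0$ in time gives $Lg_t=p_t+\bar p_tg^2$. Put
\[
 A:=\lambda^2+2|p|^2,\qquad B:=p_x-\lambda p,\qquad C:=\bar p_x+\lambda\bar p.
\]
Substituting $g_x=-\lambda g+p+\bar pg^2$, we find that the terms with $g^3$ cancel and
\begin{align*}
 L(Ag+B-Cg^2)&=(B_x+\lambda B+Ap)+(A_x-2pC-2\bar pB)g-(C_x-\lambda C+A\bar p)g^2\\
 &=(p_{xx}+2|p|^2p)-(\bar p_{xx}+2|p|^2\bar p)g^2.
\end{align*}
Since $\cT_{\lambda,p}=g_t-i(Ag+B-Cg^2)$, this proves (a).

(b) Let $S:=q+Q$ and $D:=q-Q$. Then $\cX_{-k,-Q}-\cX_{k,q}=S+\bar Sg^2-2kg=0$. If both expressions vanish, adding them gives $2g_x=D+\bar Dg^2$. Hence
\[
 S_x=2k\,\frac{g_x-g^2\bar g_x}{(1+|g|^2)^2}=k\,\frac{1-|g|^2}{1+|g|^2}\,D.
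\]
As $|q|^2-|Q|^2=\Re(S\bar D)=k(g\bar D+\bar gD)/(1+|g|^2)$, we obtain
\begin{align*}
 \cT_{-k,-Q}-\cT_{k,q}&=i\bigl[2(|q|^2-|Q|^2)g+(S_x-kD)-(\bar S_x+k\bar D)g^2\bigr]\\
 &=\frac{2ik}{1+|g|^2}\bigl[(g^2\bar D+|g|^2D)-|g|^2D-g^2\bar D\bigr]=0.\qedhere
\end{align*}
\end{proof}

\subsection{Adding a solitary wave}

\begin{lemma}\label{lem:add}
Let $k>0$ and $\beta_0\in\R$, and let $q\in C([0,\infty);H^1)$ be an even solution of \eqref{eq:NLS2} with $\sup_{t,x}|q|<k/2$. Define a real function $\beta(t)$, and then $g(t,x)$, by the ordinary differential equations
\begin{align}
 \dot\beta&=k^2+2|q(t,0)|^2-2k\Re\bigl(e^{-i\beta}q(t,0)\bigr),&\beta(0)&=\beta_0,\label{eq:beta}\\
 g_x&=-kg+q+\bar qg^2,&g(t,0)&=e^{i\beta(t)}.\label{eq:g}
\end{align}
Then $g$ exists for all $t,x\ge0$, and $|g|<1$ for $x>0$. The even extension of
\begin{equation}\label{eq:Q}
 Q:=-q+\frac{2kg}{1+|g|^2},\qquad x\ge0,
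\end{equation}
is a continuous distributional solution of \eqref{eq:NLS2} in $L^\infty([0,\infty);L^2\cap L^\infty)$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:beta} is continuous in $t$ and uniformly Lipschitz in $\beta$, so $\beta$ is global and $C^1$. By \eqref{eq:g},
\[
 \tfrac12\partial_x|g|^2=-k|g|^2+(1+|g|^2)\Re(q\bar g),
\]
which is negative whenever $|g|=1$. Thus $g$ enters the open unit disk and stays there for all $x>0$. It is jointly continuous by continuous dependence for ODEs, and
\[
 |g(t,x)|\le e^{-kx}+2\int_0^xe^{-k(x-y)}|q(t,y)|\,dy.
\]
Hence $Q$ is continuous and bounded in $L^2\cap L^\infty$.

To verify the equation, assume first that $q(0)\in H^m$ for all $m$. Then $q$, $\beta$, and $g$ are smooth. At $x=0$ we have $q_x=0$ and $|g|=1$, so \eqref{eq:beta} gives
\[
 \cT_{k,q}=ig\bigl(\dot\beta-k^2-2|q|^2+2k\Re(q\bar g)\bigr)=0\qquad\text{at }x=0.
\]
By Lemma~\ref{lem:algebra}(a), $\cT_{k,q}$ solves a homogeneous linear ODE in $x$, and so it vanishes for all $x\ge0$. Part (b) now shows that $\cX_{-k,-Q}=\cT_{-k,-Q}=0$. Applying (a) with $(\lambda,p)=(-k,-Q)$, we get $\cN(Q)=g^2\overline{\cN(Q)}$. Since $|g|<1$, this means that $\cN(Q)=0$ for $x>0$. By \eqref{eq:Sx} we also have $Q_x(t,0)=0$, so the even extension solves \eqref{eq:NLS2} on the line.

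In general, fix $T$ and approximate $q(0)$ in $H^1$ by even Schwartz functions. The corresponding solutions $q_n$ converge to $q$ uniformly on $[0,T]\times\R$, so the preceding argument applies to them on $[0,T]$ for large $n$. By continuous dependence in \eqref{eq:beta} and \eqref{eq:g}, the resulting solutions $Q_n$ converge to $Q$ locally uniformly. Hence $Q$ is a distributional solution.
\end{proof}

\subsection{Removing the solitary wave from the initial data}

\begin{lemma}\label{lem:remove}
Let $Q_0\in\Sigma$ be even with $\|Q_0-k_0\sech(k_0x)\|_\Sigma\le\eps$, where $\eps$ is sufficiently small. Then there are $k>0$, $\beta_0\in\R$, an even $q_0\in\Sigma$, and $g_0\in C^1([0,\infty))$ such that
\[
 |k-k_0|+|\beta_0|+\|q_0\|_\Sigma\lesssim\eps
\]
and, for $x\ge0$,
\[
 g_0'=-kg_0+q_0+\bar q_0g_0^2,\qquad g_0(0)=e^{i\beta_0},\qquad Q_0=-q_0+\frac{2kg_0}{1+|g_0|^2}.
\]
\end{lemma}

\begin{proof}
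Let $Y$ be the real Banach space of complex functions $g$ on $\R_+$ with $\jx g,\jx g'\in L^2$. Since $Y\subset L^\infty$, the formula
\[
 \cG(g,k;P):=\bigl(g'-kg+P+\bar Pg^2,\ |g(0)|^2-1\bigr)
\]
defines a smooth map from $Y\times\R\times L^{2,1}(\R_+)$ to $L^{2,1}(\R_+)\times\R$. It vanishes at the point $(e^{-k_0x},k_0;k_0\sech(k_0x))$, where its derivative with respect to $(g,k)$ is
\begin{equation}\label{eq:linearized}
 (h,\kappa)\mapsto\bigl(h'+k_0(1-2\tanh(k_0x))h-\kappa e^{-k_0x},\ 2\Re h(0)\bigr).
\end{equation}

We claim that \eqref{eq:linearized} is invertible. Let $(f,c)\in L^{2,1}(\R_+)\times\R$ be the prescribed value. The first component has the integrating factor $\mu(x):=e^{k_0x}\sech^2(k_0x)$, and $e^{-k_0x}\le\mu\le4e^{-k_0x}$ on $\R_+$. For each $\kappa$, the only bounded solution of the first equation is therefore
\[
 h(x)=-\frac1{\mu(x)}\int_x^\infty\mu(y)\bigl(f(y)+\kappa e^{-k_0y}\bigr)\,dy.
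\]
Since $\jx\le\langle y\rangle$ in this integral, Young's inequality shows that $\jx h\in L^2$. The equation then gives $h\in Y$. Moreover,
\[
 \Re h(0)=-\Re\int_0^\infty\mu f\,dy-\frac{\kappa}{k_0},
\]
so exactly one $\kappa$ satisfies $2\Re h(0)=c$. This proves the claim.

By the implicit function theorem, $\cG(g_0,k;Q_0)=0$ has a solution with
\[
 \|g_0-e^{-k_0x}\|_Y+|k-k_0|\lesssim\eps.
\]
In particular, $g_0(0)=e^{i\beta_0}$ with $|\beta_0|\lesssim\eps$. Also $g_0\in C^1$, because $Q_0$ is continuous. Let $F(z):=z/(1+|z|^2)$, and let $q_0$ be the even extension of $2kF(g_0)-Q_0$. The first and second derivatives of $F$ are bounded, and $2k_0F(e^{-k_0x})=k_0\sech(k_0x)$. Hence $\|q_0\|_\Sigma\lesssim\eps$. Finally, $g_0$ satisfies $\cX_{-k,-Q_0}=0$, and so $\cX_{k,q_0}=0$ by Lemma~\ref{lem:algebra}(b).
\end{proof}

\section{Main Propositions and Proof of Theorem~\ref{thm:main}}\label{sec:main}

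Here we reduce Theorem~\ref{thm:main} to two estimates for the equations \eqref{eq:beta} and \eqref{eq:g}. They are proved in Sections~\ref{sec:phase} and~\ref{sec:radiation}.

\subsection{The main propositions}

The following setting is fixed for the rest of the paper. Let $\psi$ be as in Theorem~\ref{thm:main}. It is global by Section~\ref{sec:prelim}, and by phase invariance we may assume that $\gamma_0=0$. Apply Lemma~\ref{lem:remove} to $Q_0=\psi_0/\sqrt2$, and let $q$ be the solution of \eqref{eq:NLS2} with $q(0)=q_0$. If $\eps_0$ is small, then $k_0/2\le k\le2k_0$, Proposition~\ref{prop:small} applies to $q$, and
\[
 \rho(t):=\|q(t)\|_{L^\infty}\lesssim\eps\jt^{-\frac12},\qquad \rho(t)\le k/4.
\]
Let $\beta$, $g$, and $Q$ be given by Lemma~\ref{lem:add}. Uniqueness for \eqref{eq:g} shows that $g(0,\cdot)=g_0$, so $Q(0)=Q_0$. By the uniqueness statement in Section~\ref{sec:prelim},
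\[
 \psi(t)=\sqrt2\,Q(t)\qquad\text{for all }t\ge0.
\]

We define the phase by
\begin{equation}\label{eq:gamma}
 b(t):=\int_0^\infty e^{-kx}q(t,x)\,dx,\qquad \gamma:=\beta+2\Im\log\bigl(1-e^{-i\beta}b\bigr).
\end{equation}
Here $|b|\le\rho/k\le\frac14$, and $\log$ is the principal branch. Thus $e^{i\gamma}=(e^{i\beta}-b)/(1-\bar be^{i\beta})$. We also set
\[
 v:=e^{-i\gamma}q,\qquad U:=e^{-i\gamma}Q-k\sech(kx).
\]

\begin{proposition}[Control of the phase]\label{prop:phase}
The function $\gamma$ is $C^1$, and $|\gamma-\beta|\lesssim\rho$. For $t\ge0$,
\begin{align}
 |\dot\gamma-k^2|&\lesssim\eps^2\jt^{-\frac32+\delta},\label{eq:gamma-dot}\\
 e^{i(\beta-\gamma)}-1&=\frac{2i}{k}\Im v(t,0)+O\bigl(\eps\jt^{-1+\delta}\bigr).\label{eq:boundary}
\end{align}
\end{proposition}

\begin{proposition}[Pointwise estimates for the radiation]\label{prop:radiation}
For $t\ge0$ we have $\|U(t)\|_{L^\infty}\lesssim\rho(t)$. For $t\ge1$, $x\in\R$, and $\xi=\frac{x}{2t}$,
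\begin{equation}\label{eq:U}
 U=-\frac{\bigl(\xi+ik\tanh(kx)\bigr)^2\,v+k^2\sech^2(kx)\,\bar v}{\xi^2+k^2}+O\bigl(\eps t^{-1+\delta}\bigr).
\end{equation}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

Set $\omega_\infty:=k^2$, so that $u=\sqrt2U$. Lemma~\ref{lem:remove} and the bound $|\gamma-\beta|\lesssim\rho$ give $|\omega_\infty-\omega_0|+|\gamma(0)|\lesssim\eps$. The estimates \eqref{eq:thm-decay} and \eqref{eq:thm-phase} are contained in the two propositions.

In terms of the even unimodular function $\Lambda(\xi):=(|\xi|-ik)/(|\xi|+ik)$, the expansion \eqref{eq:U} reads
\[
 u=-\sqrt2\,\Lambda(\xi)\bigl(m_1(x,\xi)v+m_2(x,-\xi)\bar v\bigr)+O\bigl(\eps t^{-1+\delta}\bigr),
\]
and $|m_1|,|m_2|\le1$. Since $\gamma(t)=\gamma(0)+\omega_\infty t+\theta_\infty(t)$, formula \eqref{eq:q-asymp} gives
\[
 v=\frac{e^{i\Theta}}{\sqrt{2t}}\,e^{-i\gamma(0)}\,W(\xi)\,e^{i|W(\xi)|^2\log t}+O\bigl(\eps t^{-\frac34+\delta}\bigr).
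\]
Define
\[
 W_+(\xi):=-\sqrt2\,e^{-i\gamma(0)}\Lambda(\xi)W(\xi),\qquad W_-(\xi):=\sqrt2\,e^{i\gamma(0)}\Lambda(\xi)\overline{W(-\xi)}.
\]
Then $|W_+(\xi)|^2=|W_-(-\xi)|^2=2|W(\xi)|^2$, and \eqref{eq:thm-asymp} follows. \qed

\begin{remark}\label{rem:sign-proof}
We justify the last claim of Remark~\ref{rem:sign}. Suppose that $\psi$ also satisfies the conclusion of \cite[Theorem 1.1]{LL} with the printed signs, for some paths and profiles. Fix $\xi\ne0$ and follow the ray $x=2t\xi$. Along it, the solitary wave and $m_2$ decay exponentially, and $m_1$ tends to a unimodular constant. The two expansions therefore give
\[
 \sqrt{2t}\,e^{-it\xi^2}\psi(t,2t\xi)=Ae^{\frac i2|A|^2\log t}+o(1)=Be^{-\frac i2|B|^2\log t}+o(1)
\]
with constants $A$ and $B$, where $|A|=\sqrt2|W(\xi)|$. Hence $|A|=|B|$ and $Ae^{i|A|^2\log t}\to B$, which forces $A=0$. It follows that $\|q(0)\|_{L^2}=\|W\|_{L^2}=0$. Then \eqref{eq:beta}--\eqref{eq:Q} show that $\psi$ is one of the waves \eqref{eq:solitons}.
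\end{remark}

\section{Control of the Phase}\label{sec:phase}

\begin{proof}[Proof of Proposition~\ref{prop:phase}]
Let
\[
 z:=e^{-i\beta}q(t,0),\qquad \zeta:=e^{-i\beta}b,\qquad \nu:=\dot\beta-k^2=2|z|^2-2k\Re z.
\]
All three quantities are $O(\rho)$. We first observe that
\begin{equation}\label{eq:local-decay}
 |z-k\zeta|=\biggl|\int_0^\infty e^{-kx}q_x\,dx\biggr|\lesssim\eps\jt^{-1+\delta}.
\end{equation}
The equality is an integration by parts. For $t\le1$ the left-hand side is at most $2\rho$. For $t\ge1$ we write $q_x=\frac{ix}{2t}q+(q_x-\frac{ix}{2t}q)$ and use \eqref{eq:q-decay} and \eqref{eq:q-J}.

By \eqref{eq:gamma}, we have $\beta-\gamma=2\Im\zeta+O(\rho^2)$. In particular, $|\beta-\gamma|\lesssim\rho$, and so $z=v(t,0)+O(\rho^2)$. Together with \eqref{eq:local-decay}, this proves \eqref{eq:boundary}.

Next we differentiate. Since $q$ is even, $b=\frac12\int_\R e^{-k|x|}q\,dx$. As $q\in C^1([0,\infty);H^{-1})$, the functions $b$ and $\gamma$ are $C^1$. Using \eqref{eq:NLS2} and $\partial_x^2e^{-k|x|}=k^2e^{-k|x|}-2k\delta_0$, where $\delta_0$ is the Dirac mass, we get
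\[
 \dot b=ik^2b-ikq(t,0)+O(\rho^3),\qquad\text{hence}\qquad\dot\zeta=-i(\nu\zeta+kz)+O(\rho^3).
\]
Therefore
\begin{align*}
 \dot\gamma-k^2&=\nu+2\Re\frac{\nu\zeta+kz}{1-\zeta}+O(\rho^3)\\
 &=2|z|^2-4k\Re z\,\Re\zeta+2k\Re(z\zeta)+O(\rho^3)\\
 &=2\Re\bigl(\bar z(z-k\zeta)\bigr)+O(\rho^3).
\end{align*}
Now \eqref{eq:gamma-dot} follows from \eqref{eq:local-decay} and $\rho\lesssim\eps\jt^{-1/2}$.
\end{proof}

\section{Pointwise Estimates for the Radiation}\label{sec:radiation}

\begin{proof}[Proof of Proposition~\ref{prop:radiation}]
The function $U$ and the main term in \eqref{eq:U} are even in $x$, so we may assume that $x\ge0$. Fix $t$, put $E:=e^{-2kx}$, and write $e^{-i\gamma}g=e^{-kx}+r$. By \eqref{eq:g},
\[
 r_x+kr=v+\bar v\,(e^{-kx}+r)^2,\qquad r(0)=e^{i(\beta-\gamma)}-1=O(\rho).
\]
Since $|e^{-kx}+r|=|g|\le1$, the estimate \eqref{eq:damped} gives $\|r\|_{L^\infty(\R_+)}\lesssim\rho$. Consequently,
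\begin{equation}\label{eq:r}
 r_x+kr=v+E\bar v+O(\rho^2).
\end{equation}
With $F(z)=z/(1+|z|^2)$ as before, \eqref{eq:Q} and Taylor's formula yield
\begin{equation}\label{eq:U-r}
 U=-v+2k\bigl(F(e^{-kx}+r)-F(e^{-kx})\bigr)=-v+2k\,\frac{r-E\bar r}{(1+E)^2}+O(\rho^2).
\end{equation}
This proves $\|U\|_{L^\infty}\lesssim\rho$.

Now let $t\ge1$ and $\xi=\frac{x}{2t}$. We compare $r$ with
\[
 r_*:=\frac{v-E\bar v}{k+i\xi}.
\]
The function $f:=v_x-i\xi v$ satisfies $\|f\|_{L^2}\lesssim\eps t^{-1+\delta}$ by \eqref{eq:q-J}, and
\[
 (\partial_x+k)r_*=v+E\bar v+\frac{f-E\bar f}{k+i\xi}-\frac{i}{2t}\,\frac{r_*}{k+i\xi}.
\]
Subtracting this from \eqref{eq:r}, we find that
\[
 |(\partial_x+k)(r-r_*)|\lesssim\rho^2+t^{-1}\rho+|f|.
\]
Since $r_*(0)=\frac{2i}{k}\Im v(t,0)$, the estimate \eqref{eq:boundary} says that $|r(0)-r_*(0)|\lesssim\eps t^{-1+\delta}$. By \eqref{eq:damped},
\[
 \|r-r_*\|_{L^\infty(\R_+)}\lesssim\eps t^{-1+\delta}.
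\]

We may thus replace $r$ by $r_*$ in \eqref{eq:U-r}. We have
\[
 r_*-E\bar r_*=\frac{\bigl(k(1+E^2)-i\xi(1-E^2)\bigr)v-2kE\bar v}{\xi^2+k^2},
\]
and $\tau:=\tanh(kx)$ satisfies
\[
 \frac{2(1+E^2)}{(1+E)^2}=1+\tau^2,\qquad\frac{1-E^2}{(1+E)^2}=\tau,\qquad\frac{4E}{(1+E)^2}=\sech^2(kx).
\]
Hence
\[
 -v+2k\,\frac{r_*-E\bar r_*}{(1+E)^2}=\frac{(k^2\tau^2-2ik\xi\tau-\xi^2)\,v-k^2\sech^2(kx)\,\bar v}{\xi^2+k^2}.
\]
Since $k^2\tau^2-2ik\xi\tau-\xi^2=-(\xi+ik\tau)^2$, this proves \eqref{eq:U}.
\end{proof}

\end{document}
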